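\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Collapse of symmetric membranes]{Symmetry and finite lifespan of time-like minimal submanifolds in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that compact axially symmetric time-like minimal submanifolds of Minkowski space become singular in finite time toward both the future and the past. We also show that a compact connected group of rotations excludes solutions defined for all time, in every dimension and codimension, if and only if its orbit space has boundary. For surfaces of revolution we obtain lifespan bounds of optimal order.
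\end{abstract}

\maketitle

\section{Introduction}

A relativistic membrane moving freely in Minkowski space $\R^{1,N}$ sweeps out a time-like minimal submanifold, whose evolution is governed by a system of quasilinear wave equations \cite{AC79}. Small perturbations of a plane exist for all time \cite{Bre02, Lin04, AAI06}. A compact membrane is pulled inward by its tension, and one would like to know when this forces a singularity.

For closed strings the equations can be solved explicitly. In $\R^{1,2}$ every closed string becomes singular (see Hoppe \cite{Hop95} and Nguyen and Tian \cite{NT13}), whereas in higher codimension Jerrard, Novaga, and Orlandi found many that stay smooth forever \cite{JNO15}. In higher dimensions, Cai and Liu \cite{CL25} gave sufficient conditions for the breakdown of radial graphs.

The work closest to ours is that of Wong \cite{Won18}. He considered slices $\mathbf{S}^1\times\mathbf{S}^{d_1}\times\cdots\times\mathbf{S}^{d_k}$, obtained by revolving a closed curve (the \emph{generatrix}) that avoids the axes. He proved that the maximal interval of existence $(T_1,T_2)$ has \emph{at least one} finite endpoint, and that immersivity is lost at any finite endpoint. His theorem leaves open a second alternative, in which the membrane exists for all future times while its speed approaches that of light. He also suggested the conjecture that no compact hypersurface, symmetric or not, exists for all $t\in\R$.

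We eliminate the second alternative, and determine which symmetries force a singularity.

\begin{thm}[Rough Statement]\label{thm:rough}
Consider compact time-like minimal submanifolds of Minkowski space, of any codimension.
\begin{enumerate}[(i)]
\item Axially symmetric solutions terminate in finite time in both the future and the past. The generatrix may meet the axes, and the rotations may be replaced by any polar action.
\item A compact connected group $G$ of rotations of $\R^N$ rules out symmetric solutions defined for all $t\in\R$, whatever the dimension of the generatrix, exactly when $\R^N/G$ has boundary.
\item In its rest frame, an embedded surface of revolution in $\R^3$ has lifespan at most a universal constant times the square root of its mass.
\end{enumerate}
\end{thm}

The precise statements are Theorems \ref{thm:main} and \ref{thm:life}. Part (ii) proves Wong's conjecture for hypersurfaces of any dimension and topology that are invariant under the rotations of a single $2$-plane. We do not settle the conjecture without symmetry, and we do not prove (i) for generatrices of dimension two or more.

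The underlying mechanism is Wong's observation that the mean radius is a concave function of time. For (ii) we need a substitute for the radius. We find it in the invariant polynomial that defines the boundary of $\R^N/G$. This polynomial turns out to have only real roots along lines normal to the regular orbits, and its logarithm is subharmonic.

Concavity alone cannot give (i), since a positive concave function can live on a half-line. We show that on a half-line almost all of the energy would travel asymptotically at the speed of light, while its mean position in the orbit space would travel strictly slower. The generatrix would therefore be stretched to a length comparable to $t$. On the other hand, a quantitative form of the concavity bounds this length along a sequence of times.

Section \ref{s:gauge} recalls the co-moving gauge. In section \ref{s:sym} we construct the substitute for the radius and prove its concavity. The main theorem is proved in section \ref{s:main}, and the lifespan bounds in section \ref{s:life}.

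\section{Co-moving gauge and averages}\label{s:gauge}

Let $\Sigma$ be a closed connected manifold of dimension $d\geq1$. A \emph{membrane} is a smooth time-like minimal immersion
\[ (T_1,T_2)\times\Sigma\ni(t,y)\mapsto(t,X(t,y))\in\R^{1,N}. \]
It is \emph{eternal} if $(T_1,T_2)=\R$. As in \cite{Hop95,Won18} we use the co-moving gauge, in which $\dot X=\partial_tX$ is normal to the slices $X(t,\Sigma)$. Put $w=1-|\dot X|^2\in(0,1]$. The induced metric is $-w\,\dd t^2+\gamma_t$, and minimality means that $\Box t=0$ and $\Box X=0$.

Write $\dd\sigma$ and $\nabla$ for the volume element and gradient of $\gamma_t$, and $D$ for derivatives in $\R^N$. The equation $\Box t=0$ says that $\dd\sigma/\sqrt w$ does not depend on $t$. Its total mass $E$ is the energy, and we define the averages
\[ \av{q}=\frac1E\int_\Sigma q\,\frac{\dd\sigma}{\sqrt w},\qquad W=\av{w}. \]
Averaging commutes with $\partial_t$. For a function $q$ on the membrane,
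\begin{equation}\label{eq:box}
\ddot q=-w\,\Box q+\sqrt w\,\operatorname{div}(\sqrt w\,\nabla q).
\end{equation}
For a smooth function $\psi$ on $\R^N$, the equation $\Box X=0$ gives
\begin{equation}\label{eq:chain}
w\,\Box\psi(X)=-D^2\psi(\dot X,\dot X)+w\tr_\Sigma D^2\psi,
\end{equation}
where $\tr_\Sigma$ is the trace over the tangent space of the slice. The last term of \eqref{eq:box} has average zero, so
\begin{equation}\label{eq:avg}
\av{\psi(X)}''=\av{D^2\psi(\dot X,\dot X)-w\tr_\Sigma D^2\psi}.
\end{equation}
The choice $\psi=|X|^2$ yields the virial identity
\begin{equation}\label{eq:virial}
\av{|X|^2}''=2-2(d+1)W.
\end{equation}

\section{Symmetry and barriers}\label{s:sym}

Let $G$ be a compact connected Lie group, with Lie algebra $\mathfrak g$, acting orthogonally and non-trivially on $V=\R^N$. Let $n\geq1$ be the largest dimension of an orbit, and put $c=N-n$. The points with $n$-dimensional orbits form the \emph{regular} set $V_\reg$. A vector is \emph{horizontal} at $x$ if it is orthogonal to $\mathfrak gx$.

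We use the slice theorem and its standard consequences \cite[Chapter IV]{Bre72}. In particular, in $V$ or in a closed connected $G$-manifold, the orbits of less than maximal dimension form a closed set which is a finite union of submanifolds of codimension at least two. Also, at a regular point the isotropy algebra annihilates the horizontal vectors.

\begin{defn}\label{def:sym}
A membrane is \emph{$G$-symmetric} if $G$ acts smoothly on $\Sigma$, each $X(t,\cdot)$ is equivariant, and the image of $X$ meets $V_\reg$.
\end{defn}

Passing to the co-moving gauge preserves equivariance. An equivariant immersion preserves the dimensions of orbits. Hence $\Sigma_\reg=X(t,\cdot)^{-1}(V_\reg)$ is independent of $t$, and its complement has codimension at least two. All vectors normal to a slice, $\dot X$ among them, are horizontal. The generatrix $\Sigma_\reg/G$ has dimension $d-n$.

\begin{defn}
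The action has a \emph{wall} if, at some point $x_0$, the normal space of the orbit splits as $\R^{c-1}\oplus\R^{m+1}$ with $m\geq1$, where the isotropy group acts trivially on the first summand and transitively on the unit sphere of the second.
\end{defn}

This is the usual condition that $V/G$ have non-empty boundary; the case $m=0$ does not occur for connected groups acting on a vector space. See \cite{GKW23} for classification results. The rotations of a single $2$-plane have a wall, and so does $SO(q)$ acting on $q\times j$ matrices for $q>j$. A circle that rotates two or more planes has none.

Take an orthonormal basis $e_i$ of $\mathfrak g$ for an invariant inner product, and let
\[ \mathcal V(x)=\sum_{i_1<\cdots<i_n}|e_{i_1}x\wedge\cdots\wedge e_{i_n}x|^2. \]
This invariant polynomial is homogeneous of degree $2n$ and vanishes exactly off $V_\reg$. Among regular points with a given isotropy algebra, $\sqrt{\mathcal V}$ is the volume density of the orbits. By the first variation formula, a regular orbit therefore has mean curvature vector $-D\log\sqrt{\mathcal V}$ (compare \cite{HL71}).

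\begin{defn}
A \emph{barrier} is a non-constant homogeneous invariant polynomial $P\geq0$, positive on $V_\reg$, such that at every $x\in V_\reg$:
\begin{enumerate}[(B1)]
\item for each horizontal $\xi$, the polynomial $s\mapsto P(x+s\xi)$ has only real roots;
\item $\Delta\log P\geq0$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:barrier}
An action with a wall admits a barrier.
\end{prop}

The divisibility relation \eqref{eq:bdry} below is known in the theory of orbit spaces as the boundary equation; see \cite{SV00,Tal15}.

\begin{proof}
Let $U$ be a small ball about $0$ in $\R^{c-1}$, and put $S=G(x_0+U)$. This is a connected real-analytic submanifold of codimension $m+1$, disjoint from $V_\reg$. For $x\in S$, the isotropy group $G_x$ is transitive on the unit sphere of $N_xS$.

\emph{Step 1: the polynomial.} Let $A$ be the ring of invariant polynomials, and let $\mathfrak p$ be the ideal of those vanishing on $S$. It is prime by analyticity, and it contains $\mathcal V$. Since $G$ is compact and connected, the irreducible factors of $\mathcal V$ in $\R[V]$ are invariant. One of them, $P$, lies in $\mathfrak p$. It is homogeneous, say of degree $p$. It has no zero on the connected dense set $V_\reg$, so we may take $P\geq0$.

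Gradients of invariants are horizontal, so $A$ has transcendence degree at most $c$. The coordinates on $U$ extend to smooth invariant functions near $Gx_0$. Approximating these in $C^1$ by polynomials and averaging over $G$, we find $I_2,\dots,I_c\in A$ whose restrictions to $S$ have independent differentials at $x_0$. Thus $A/\mathfrak p$ has transcendence degree at least $c-1$. The ideal $PA=A\cap P\,\R[V]$ is prime, and dividing by a non-zero prime lowers the transcendence degree. The chain $0\subsetneq PA\subset\mathfrak p$ therefore forces $\mathfrak p=PA$. In particular, $\mathfrak p$ contains no non-zero polynomial of degree less than $p$.

\emph{Step 2: proof of (B2).} For $I\in A$ and $x\in S$, the vector $DI(x)$ is fixed by $G_x$, so it is tangent to $S$. It follows that $DP=0$ on $S$, and hence that
\begin{equation}\label{eq:bdry}
DP\cdot DI\in PA\qquad\text{for all }I\in A.
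\end{equation}
At $x\in S$ the Hessian of $P$ annihilates $T_xS$, and by invariance it is a multiple $2a(x)$ of the identity on $N_xS$. So $\Delta P=2(m+1)a$ on $S$. A non-constant polynomial $P\geq0$ is not harmonic, so $\Delta P\notin\mathfrak p$ by degree. Thus the analytic function $a$ is non-zero on a dense subset of $S$.

For a unit vector $\nu\in N_xS$,
\begin{equation}\label{eq:taylor}
P(x+s\nu)=as^2+O(s^3),\qquad DP(x+s\nu)=2as\,\nu+O(s^2).
\end{equation}
Hence $Q=|DP|^2/P$, which lies in $A$ by \eqref{eq:bdry}, equals $4a$ on $S$. The polynomial $\Delta P-\frac{m+1}2Q$ belongs to $\mathfrak p$ and has degree less than $p$, so it is zero. Therefore
\[ \Delta\log P=\tfrac{m-1}{2}\,|D\log P|^2\geq0. \]

\emph{Step 3: proof of (B1).} For $b_1,\dots,b_n\in\mathfrak g$ put $\Omega(x)=b_1x\wedge\cdots\wedge b_nx$. We claim that $P$ divides every component of $DP\wedge\Omega$.

Let $\Theta=DP\wedge DI_2\wedge\cdots\wedge DI_c$. Choose $x\in S$ near $x_0$ with $a(x)\neq0$. By \eqref{eq:taylor}, along a normal line at $x$ the multivector $\Theta$ vanishes to exactly first order, while $P$ vanishes to second order. So some component $(*\Theta)_\beta$ of the Hodge dual is not divisible by $P$. Wherever $\Theta\neq0$, the vectors $b_ix$ lie in the $n$-dimensional orthogonal complement of the factors of $\Theta$, so $\Omega$ is a multiple of $*\Theta$. This gives the polynomial identity $(*\Theta)_\beta\,\Omega=\Omega_\beta\,{*\Theta}$, and hence
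\[ (*\Theta)_\beta\;DP\wedge\Omega=\pm\,\Omega_\beta\,{*(\iota_{DP}\Theta)}. \]
By \eqref{eq:bdry} the right side is divisible by $P$. Since $P$ is irreducible, the claim follows.

Now let $x$ be regular and $\xi$ horizontal, and choose the $b_i$ so that the vectors $b_ix$ are orthonormal. Put $q(s)=P(x+s\xi)$. We have $\xi\cdot b_i(x+s\xi)=0$ for all $s$, so the contraction of $DP\wedge\Omega$ with $\xi$ at $x+s\xi$ equals $q'(s)\,\Omega(x+s\xi)$. By the claim, this is divisible by $q(s)$. At a complex root $s_0$ of $q$ the function $q'/q$ has a pole, so $\Omega(x+s_0\xi)=0$. Pairing with $\Omega(x)$ gives
\[ \det\big(\delta_{ij}+s_0\,b_i\xi\cdot b_jx\big)=0. \]
The real matrix $(b_i\xi\cdot b_jx)$ is symmetric, because $b_i\xi\cdot b_jx-b_j\xi\cdot b_ix=\xi\cdot[b_j,b_i]x=0$. Hence $s_0$ is real.
\end{proof}

The next proposition replaces the concavity of the mean radius in \cite{Won18}. It allows the membrane to meet the zero set of $P$.

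\begin{prop}\label{prop:concave}
Let $P$ be a barrier of degree $p$, and put $f=P^{1/p}$. Along a $G$-symmetric membrane, $\partial_t\log f(X)$ is bounded on $\Sigma_\reg$, locally uniformly in time, and in the sense of distributions
\begin{equation}\label{eq:concave}
\av{f}''\leq-\av{w\,|Df|^2/f}.
\end{equation}
In particular $\av f$ is positive and strictly concave.
\end{prop}

\begin{proof}
Put $u=\log f$ on $V_\reg$. Let $\xi$ be horizontal at $x$, and let $s_j$ be the roots of $P(x+s\xi)$. They are real, and there are at most $p$ of them. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hor}
D_\xi u=-\frac1p\sum s_j^{-1},\qquad D^2u(\xi,\xi)=-\frac1p\sum s_j^{-2}\leq-(D_\xi u)^2.
\end{equation}
Apply this to an orthonormal basis of the normal space of a slice. Together with (B2) it gives
\begin{equation}\label{eq:trace}
\tr_\Sigma D^2u\geq|D^\perp u|^2,
\end{equation}
where $D^\perp u$ is the normal part of $Du$.

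On a compact time interval there is $s_*>0$ such that $X+s\dot X$ is an equivariant immersion of $\Sigma$ for $|s|<s_*$. It maps $\Sigma_\reg$ into $V_\reg$, where $P>0$. So for $\xi=\dot X$ all roots satisfy $|s_j|\geq s_*$, and $|\dot u|\leq1/s_*$.

Consider the smooth function $\psi=(P+\epsilon)^{1/p}$, and put $\theta=P/(P+\epsilon)$. On $V_\reg$,
\[ D^2\psi=\psi\theta\,D^2u+\psi\big(\theta^2+p\,\theta(1-\theta)\big)\,Du\otimes Du. \]
We have $\psi(1-\theta)\leq\epsilon^{1/p}$. So \eqref{eq:hor} and \eqref{eq:trace} give, on $\Sigma_\reg$,
\[ D^2\psi(\dot X,\dot X)\leq(p-1)\psi\theta(1-\theta)\dot u^2\leq p\,\epsilon^{1/p}s_*^{-2},\qquad \tr_\Sigma D^2\psi\geq f\theta^2|Du|^2. \]
Insert these in \eqref{eq:avg} and let $\epsilon\to0$. Monotone convergence gives \eqref{eq:concave}. The concavity is strict because $x\cdot Df=f>0$ on $V_\reg$.
\end{proof}

Recall that the action is \emph{polar} if some linear subspace $\mathfrak a$ meets every orbit, and does so orthogonally. We use the following structure theory \cite[Chapters 5 and 6]{PT88}. There is a finite reflection group $\mathcal W$ on $\mathfrak a$, with an open chamber $\mathcal C$, whose mirrors have unit normals $\alpha_i$ with $\ell_i(x)=\alpha_i\cdot x>0$ on $\mathcal C$. Each orbit meets $\overline{\mathcal C}$ exactly once, and the regular orbits are those that meet $\mathcal C$. At $x\in\mathcal C$ the horizontal space is $\mathfrak a$. The principal curvatures of the orbit in a direction $\xi\in\mathfrak a$ are $-\ell_i(\xi)/\ell_i(x)$, with $\mathcal W$-invariant multiplicities $m_i\geq1$ that sum to $n$.

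Consequently $\mathcal V|_{\mathfrak a}$ is a constant multiple of $\mu^2$, where
\[ \mu=\prod\ell_i^{m_i}.\qquad\text{We also put}\qquad F=D\log\mu=\sum\frac{m_i\alpha_i}{\ell_i}. \]
For an invariant function $\psi$, the horizontal part of the Hessian at $x\in\mathcal C$ is the Hessian of $\psi|_{\mathfrak a}$, and the trace of the Hessian along the orbit is $F\cdot D\psi$.

The setting of \cite{Won18} is the polar action of $\prod SO(d_j+1)$, with $\mathcal C=\{(z,r_1,\dots,r_k):r_j>0\}$ and $\mu=\prod r_j^{d_j}$.

\begin{prop}\label{prop:polar}
For a polar action $\mathcal V$ is a barrier. Thus \eqref{eq:concave} holds with $f=\mu^{1/n}$.
\end{prop}

\begin{proof}
Property (B1) holds because $\mu$ is a product of real linear forms. For (B2), the Laplacian in $V$ of $\log\mu$ is
\[ -\sum_i\frac{m_i}{\ell_i^2}+|F|^2=\sum_i\frac{m_i(m_i-1)}{\ell_i^2}+\sum_{i\neq j}\frac{m_im_j\,\alpha_i\cdot\alpha_j}{\ell_i\ell_j}. \]
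The last sum vanishes, by a classical argument. Multiplied by $\prod\ell_i$, it becomes a $\mathcal W$-anti-invariant polynomial. This polynomial vanishes on every mirror, and its degree is less than the number of mirrors.
\end{proof}

\section{The Main Theorem}\label{s:main}

\begin{thm}[Main Theorem]\label{thm:main}
Let the compact connected group $G$ act orthogonally and non-trivially on $\R^N$.
\begin{enumerate}[(a)]
\item If the action is polar, then every $G$-symmetric membrane whose generatrix has dimension $d-n\leq1$ has both $T_1$ and $T_2$ finite.
\item If the action has a wall, then no $G$-symmetric membrane, of any dimension, is eternal.
\item If the action has no wall, then there is an eternal $G$-symmetric membrane.
\end{enumerate}
\end{thm}

\begin{proof}
Part (b) follows from Propositions \ref{prop:barrier} and \ref{prop:concave}, since no positive function on $\R$ is strictly concave.

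\emph{Proof of (a).} For $y\in\Sigma_\reg$, let $x(t,y)\in\mathcal C$ be the point on the orbit of $X(t,y)$. Then $|x|=|X|$, and $|\dot x|=|\dot X|<1$ because $\dot X$ is horizontal. The mean position $\bar x=\av x$ is a $C^1$ curve in $\overline{\mathcal C}$, with $\bar x'=\av{\dot x}$ and $|\bar x'|<1$.

Let $e\in\overline{\mathcal C}$. By \eqref{eq:chain} we have $\Box(e\cdot x)=e\cdot F\geq0$ on $\Sigma_\reg$, and also $|\nabla(e\cdot x)|\leq|e|$. The complement of $\Sigma_\reg$ is compact and has zero $(d-1)$-dimensional measure. So there are cut-offs $\chi_j\in C^\infty_c(\Sigma_\reg)$, with values in $[0,1]$, such that $\chi_j\to1$ pointwise on $\Sigma_\reg$ and $\int|\nabla\chi_j|\,\dd\sigma\to0$. Multiply \eqref{eq:box} for $q=e\cdot x$ by $\chi_j$, average, and integrate in time. Fatou's lemma shows that $\av{w\,e\cdot F}$ is locally integrable in time, and dominated convergence then gives
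\begin{equation}\label{eq:momentum}
e\cdot\bar x'(t_1)-e\cdot\bar x'(t_2)=\int_{t_1}^{t_2}\av{w\,e\cdot F}\dd t\geq0\qquad(t_1<t_2).
\end{equation}

Suppose that $T_2=\infty$, and translate time so that $T_1<0$. We first show that the generatrix spreads out. For a fixed $e\in\mathcal C$ we have $e\cdot F\geq c_0/|x|\geq c_1/(1+t)$ for $t\geq0$, with positive constants $c_0,c_1$. The left side of \eqref{eq:momentum} is bounded, so $\int_0^\infty W(1+t)^{-1}\dd t<\infty$. Hence $\int_0^tW=o(t)$, and \eqref{eq:virial} gives $\av{|x|^2}/t^2\to1$.

By \eqref{eq:momentum}, $e\cdot\bar x'$ is non-increasing for each $e\in\overline{\mathcal C}$. As $\mathcal C$ spans $\mathfrak a$, the velocity $\bar x'$ has a limit $v$. This limit also equals $\lim\bar x/t$, so it lies in $\overline{\mathcal C}$. We may therefore take $e=v$ in \eqref{eq:momentum}, which gives $|v|^2\leq v\cdot\bar x'(0)$. Thus $|v|\leq|\bar x'(0)|<1$, and
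\begin{equation}\label{eq:spread}
\lim_{t\to\infty}t^{-2}\av{|x-\bar x|^2}=1-|v|^2>0.
\end{equation}

If $d=n$, then $x$ does not depend on $y$, and \eqref{eq:spread} is impossible. If $d=n+1$, then $x(t,\cdot)$ traces out a connected curve $\Gamma_t$, parametrized by $\Sigma_\reg/G$, with arclength $s$. There is a constant $\kappa>0$ such that, for invariant functions $q$,
\begin{equation}\label{eq:coarea}
\av{\sqrt w\,q}=\frac1E\int_\Sigma q\,\dd\sigma=\frac\kappa E\int_{\Gamma_t}q\,\mu\,\dd s.
\end{equation}

Let $f=\mu^{1/n}$. The function $\av f$ is positive and concave on $(T_1,\infty)$, so it is non-decreasing. Hence $\sup_{\Gamma_t}f\geq f_0:=\av f(0)$ for $t\geq0$. Moreover \eqref{eq:concave} shows that $\av{w|Df|^2/f}$ is integrable over $[0,\infty)$. By the Cauchy--Schwarz inequality and \eqref{eq:coarea},
\[ \av{w|Df|^2/f}^{1/2}\geq\frac\kappa E\int_{\Gamma_t}f^{n-1/2}|Df|\,\dd s\geq\frac{\kappa}{(n+\frac12)E}\,\osc_{\Gamma_t}f^{n+1/2}. \]
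So this oscillation tends to zero along some sequence $t_j\to\infty$. For large $j$ it follows that $f\geq f_0/2$ on all of $\Gamma_{t_j}$. Taking $q=1$ in \eqref{eq:coarea}, we find that $\Gamma_{t_j}$ has length at most $E\kappa^{-1}(2/f_0)^n$. This contradicts \eqref{eq:spread}. Hence $T_2<\infty$, and reversing time gives $T_1>-\infty$.

\emph{Proof of (c).} We look for a membrane whose slices are single orbits. Consider the equation
\begin{equation}\label{eq:ode}
\ddot x=-\tfrac12D\mathcal V(x)
\end{equation}
in $V$. It conserves $|\dot x|^2+\mathcal V$, so its flow is complete. It also conserves $\dot x\cdot bx$ for each $b\in\mathfrak g$, so it preserves the set $Y=\{(x,\xi):\xi\perp\mathfrak gx\}$.

Over the orbit-type stratum through a point $x$, the set $Y$ is a vector bundle. Its total dimension is $N+j$, where $j$ is the dimension of the subspace of the normal space at $x$ fixed by $G_x$. On the principal stratum $j=c$. At a non-regular point $j\leq c-1$, and equality would produce a wall; so $j\leq c-2$.

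The points of $Y$ whose trajectories ever leave $V_\reg$ are therefore covered by finitely many smooth images of manifolds of dimension at most $N+c-1$. They cannot fill the principal part of $Y$, which has dimension $N+c$. So some trajectory in $Y$ starts at a principal point and remains regular for all $t\in\R$. Replacing $x(t)$ by $\lambda x(\lambda^{n-1}t)$, we arrange that $|\dot x|^2+\mathcal V=1$.

The principal isotropy group $H=G_{x(0)}$ fixes the horizontal vector $\dot x(0)$, and hence fixes $x(t)$ for all $t$. Define $X(t,gH)=g\,x(t)$ on $\R\times G/H$. This is a family of equivariant immersions in co-moving gauge, with $w=\mathcal V>0$. The element $\dd\sigma$ is $\sqrt{\mathcal V}$ times a fixed density, so $\Box t=0$. Finally $w$ is constant on slices, so \eqref{eq:box} reduces $\Box X=0$ to
\[ \ddot X=w\,\Delta_{\gamma_t}X=-\mathcal V\,D\log\sqrt{\mathcal V}, \]
which is \eqref{eq:ode}.
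\end{proof}

\begin{cor}
\begin{enumerate}[(i)]
\item The maximal extension of every axi-symmetric smooth membrane in the sense of \cite{Won18} has a bounded time interval, and at both of its ends
\[ \liminf\ \inf_y\,(w\,r_1\cdots r_k)=0. \]
\item A compact hypersurface invariant under an action with a wall is never eternal.
\item A compact hypersurface invariant under a non-trivial connected group, whose orbits have codimension at most one in the slices, terminates in both time directions.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), boundedness is part (a). The Main Theorem of \cite{Won18} asserts the displayed behavior at any finite endpoint. For (ii) and (iii), a hypersurface must meet $V_\reg$, whose complement has codimension at least two. In (iii) we have $c\leq2$, and representations of cohomogeneity at most two are polar \cite{HL71,PT88}.
\end{proof}

\begin{rmk}
The proof of \eqref{eq:spread} did not use the dimension of the generatrix. So, for a polar action, any $G$-symmetric membrane with $T_2=\infty$ must spread out linearly, with $W\to0$ in time average. A generatrix of dimension two or more can have large diameter and small weighted volume, and we do not know how to exclude this behavior.
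\end{rmk}

\section{Surfaces of revolution}\label{s:life}

Let $d=2$, and let $G=SO(2)$ rotate the first factor of $\R^2\times\R^{N-2}$. Write $x=(r,z)$, where $r$ is the distance to the axis and $z\in\R^{N-2}$. The total momentum $E\langle\dot X\rangle$ is conserved. When it vanishes, the membrane is in its rest frame and $E$ is its mass.

\begin{thm}\label{thm:life}
There is an absolute constant $C$ with the following properties. Let $X$ be a $G$-symmetric membrane with $d=2$ and zero total momentum, and put $R=\av r$.
\begin{enumerate}[(a)]
\item For every $t_0\in(T_1,T_2)$,
\[ T_2-T_1\leq C\,\frac{\sqrt E+R(t_0)}{1-R'(t_0)^2}. \]
\item If $N=3$ and some slice is embedded, then $T_2-T_1\leq C\sqrt E$.
\end{enumerate}
\end{thm}

\begin{proof}
Rescale so that $E=2\pi$, and translate so that $\av z=0$. Then \eqref{eq:coarea} reads $\av{\sqrt w\,q}=\int_{\Gamma_t}qr\,\dd s$. Together with \eqref{eq:momentum} this gives
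\begin{equation}\label{eq:basic}
R''=-\av{w/r},\qquad \osc r^2\leq2\int_{\Gamma_t}r\,\dd s\leq2\sqrt W\leq2.
\end{equation}
Put $L=T_2-T_1$ and $R_*=\sup R$. Both are finite by Theorem \ref{thm:main}.

\emph{Step 1: $L<200(R_*+2)$.} By \eqref{eq:basic} we have $r\leq B:=R_*+2$ and $W\leq-BR''$, so $\int W\,\dd t\leq2B$. Place $t=0$ at the midpoint of the interval, and orient time so that $\av{|X|^2}'(0)\geq0$. Then \eqref{eq:virial} gives $\av{|X|^2}\geq t^2-12Bt$ for $t\geq0$.

Suppose that $L\geq200B$. For $L/4\leq t<L/2$ we get $\av{|z|^2}\geq t^2-12Bt-B^2\geq t^2/4$. Since $\av z=0$, it follows that $\int_{\Gamma_t}|\partial_sz|\,\dd s\geq L/8$ at these times.

Let $u=\log r$. Then $D^2u(\dot X,\dot X)=-\dot u^2$ and $\tr_\Sigma D^2u=|\partial_sz|^2/r^2$. Apply \eqref{eq:avg} to $\psi=\frac12\log(r^2+\epsilon)$. With $\theta=r^2/(r^2+\epsilon)$, we obtain
\[ \av{\theta\dot u}'\leq\av{(2\theta(1-\theta)-\theta)\dot u^2}-\av{\theta w|\partial_sz|^2/r^2}. \]
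By Proposition \ref{prop:concave}, $\dot u$ is bounded locally in time. Letting $\epsilon\to0$ and using the Cauchy--Schwarz inequality, we find that the continuous function $h=\av{\dot u}$ satisfies, as a distribution,
\[ h'\leq-h^2-\Big(\int_{\Gamma_t}|\partial_sz|\,\dd s\Big)^2\leq-h^2-(L/8)^2\qquad\text{on }(L/4,L/2). \]
So $\arctan(8h/L)$ decreases at rate at least $L/8$ on an interval of length $L/4$. This forces $L^2\leq32\pi$, contrary to $L\geq200B\geq400$.

It remains to bound $R_*$. By concavity the set $J=\{R>4\}$ is an interval, and we may assume that it is non-empty. On $J$, \eqref{eq:basic} gives
\begin{equation}\label{eq:thin}
|r-R|\leq2/R,\qquad r\geq R/2,\qquad \operatorname{length}(\Gamma_t)\leq2\sqrt W/R.
\end{equation}

\emph{Step 2: proof of (a).} Put $\delta=1-R'^2$. We show that $\delta/R$ is an adiabatic invariant on $J$. Let
\[ K=\av{(x-\bar x)\cdot(\dot x-\bar x')}=\tfrac12\av{|X|^2}'-RR'. \]
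Since $\av{|\dot x-\bar x'|^2}=\delta-W$, we have $W\leq\delta$, and then $|K|\leq2\delta/R$ by \eqref{eq:thin}. Also $-RR''=(1+O(R^{-2}))W$ and $|R''|\leq2\delta/R$. Using \eqref{eq:virial}, we obtain
\begin{gather*}
K'=\delta-3W-RR''=\delta+(2+O(R^{-2}))RR'',\\
\delta'=-2R'R'',\qquad|\delta'|/\delta\leq4|R'|/R.
\end{gather*}
In the derivative of
\[ \Phi=\log\frac\delta R+\frac{R'K}{R\delta} \]
the leading terms cancel, leaving
\[ \Phi'=O(R^{-2})\frac{\delta'}\delta+K\Big(\frac{R'}{R\delta}\Big)'=O\big(R^{-2}|R''|+R^{-3}|R'|\big). \]
As $R$ is concave and $|R'|<1$, the integral of $|\Phi'|$ over $J$ is bounded by an absolute constant. Moreover $|\Phi-\log(\delta/R)|\leq2/R^2$. Hence, for all $t,t_1\in J$,
\[ R(t)\leq R(t)/\delta(t)\leq C\,R(t_1)/\delta(t_1). \]
If $t_0\in J$, take $t_1=t_0$. Otherwise let $t_1$ tend to the endpoint of $J$ nearer to $t_0$, where $R=4$ and, by concavity, $\delta\geq\delta(t_0)$. In both cases $R_*\leq C(4+R(t_0))/\delta(t_0)$, and Step 1 gives (a).

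\emph{Step 3: proof of (b).} Since $J$ is non-empty, $\Sigma$ misses the axis, and the $\Gamma_t$ are closed immersed plane curves. One of them is embedded. So we can choose the unit normal $\nu$ such that the curvature $k_\Gamma$ has integral $2\pi$ at all times.

Following Hoppe \cite{Hop95}, write $\dot X=\nu\sin\vartheta$ with $|\vartheta|<\pi/2$. The normal component of $\Box X=0$ is $\dot\vartheta=-\sqrt w\,(k_\Gamma+\nu_r/r)$. By \eqref{eq:thin}, on $J$ we have
\[ \av{\vartheta/r}'=-\int_{\Gamma_t}\Big(k_\Gamma+\frac{\nu_r}r\Big)\dd s-\av{\frac{\vartheta\dot r}{r^2}}\leq-2\pi+\frac{4+2\pi}{R^2}\leq-\pi, \]
while $|\av{\vartheta/r}|\leq\pi/4$. So $J$ has length at most $1/2$. Either $J$ is the whole time interval, and $L\leq1/2$, or else $R_*\leq9/2$, and Step 1 applies.
\end{proof}

\begin{rmk}
Both bounds are optimal up to the constant. A round sphere of maximal radius $\varrho$ has $E=4\pi\varrho^2$ and lifespan at least $2\varrho$, which shows this for (b).

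For (a), take $X=(re^{i\phi},\zeta_1e^{iy},\zeta_2e^{iy})\in\mathbf C^3$, where $r(t)>0$ and $\zeta(t)\in\R^2$ solve
\[ \ddot r=-|\zeta|^2r,\qquad\ddot\zeta=-r^2\zeta. \]
For $\Lambda>1$, prescribe $r=\Lambda$, $\dot r=0$, $\zeta=(1/(\sqrt2\Lambda),0)$ and $\dot\zeta=(0,1/\sqrt2)$ at $t=0$. Then $\dot r^2+|\dot\zeta|^2+r^2|\zeta|^2=1$ and $|\zeta\wedge\dot\zeta|=1/(2\Lambda)$ for all time, so $\zeta$ never vanishes. By \eqref{eq:box}, $X$ is a membrane with $w=r^2|\zeta|^2$ and $E=4\pi^2$ until $r$ reaches zero. Its lifespan is at least $2\Lambda$.

At a time when $r=1$ we have $1-\dot r^2\geq2|\zeta\wedge\dot\zeta|=1/\Lambda$, so the right side of (a) is at most $C(2\pi+1)\Lambda$. In particular, the lifespan in higher codimension cannot be bounded in terms of $E$ and $R(t_0)$ alone.
\end{rmk}

\end{document}
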